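\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assnot}[equation]{Assumption-Notation}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sh}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ver}[1]{^{(#1)}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\len}{len}

\title[Birationally commutative projective surfaces]{A short proof of the classification of birationally commutative projective surfaces}
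\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a connected graded noetherian domain of Gelfand-Kirillov dimension 3 whose function field is commutative. Sierra proved that, over an uncountable algebraically closed field, a Veronese subring of $R$ is the section ring of transverse geometric data on a projective surface. We give a short proof of her theorem, valid over every algebraically closed field. It does not use the classification of noncommutative curves or any prior knowledge of the rings that appear in the answer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

Graded noetherian domains of Gelfand-Kirillov dimension 3 are the noncommutative analogues of projective surfaces, and describing them is a central problem of noncommutative algebraic geometry. Sierra \cite{S1} solved this problem for the domains whose function field is commutative. The purpose of this paper is to give a short proof of her result.

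We first fix terminology. Let $\kk$ be an algebraically closed field, and let $R$ be an $\NN$-graded noetherian domain with $R_0=\kk$. Inverting the nonzero homogeneous elements of $R$ gives a ring $K[z,z^{-1};\sigma]$, where $K$ is a division ring, the \emph{function field} of $R$. If $K$ is commutative and $\GK R=3$, then $R$ is called a \emph{birationally commutative projective surface}. We write $R\ver{m}=\bigoplus_n R_{mn}$ for the $m$th Veronese subring.

The first examples are due to Artin and Van den Bergh \cite{AV}. Given an automorphism $\sigma$ of a projective variety $X$ and an invertible sheaf $\sh L$, put $\sh L^\sigma=\sigma^*\sh L$ and $\sh L_n=\sh L\otimes\sh L^\sigma\otimes\cdots\otimes\sh L^{\sigma^{n-1}}$. Then $\bigoplus_n H^0(X,\sh L_n)$ is a ring, the \emph{twisted homogeneous coordinate ring}. It is noetherian when $\sh L$ is \emph{$\sigma$-ample}. This means that for each coherent $\sh F$ and all $n\gg0$, the sheaf $\sh F\otimes\sh L_n$ is globally generated and has no higher cohomology.

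Artin and Stafford \cite{AS} showed that in GK-dimension 2 the only other noetherian examples, up to Veronese subrings, are idealizers in these rings. On a surface one also has the na\"ive blowups of Keeler, Rogalski and Stafford \cite{KRS}. Rogalski and Stafford \cite{RS} proved that na\"ive blowups and twisted homogeneous coordinate rings account, in large degree, for all birationally commutative projective surfaces generated in degree 1; see \cite{NS} for a related result. The following definitions from \cite{S1} cover all of these constructions.

\begin{defn}\label{def-data}
\emph{Surface data} is a tuple $\DD=(X,\sh L,\sigma,\sh A,\sh D,\sh C,\Omega)$ as follows. The variety $X$ is a projective surface, with an automorphism $\sigma$, an invertible sheaf $\sh L$, and a (possibly empty) curve $\Omega$. The ideal sheaves $\sh A,\sh D,\sh C$ define finite subschemes $\Lambda,Z,\Lambda'$ supported on infinite orbits. The points of $Z$ lie on distinct orbits, and $\sh I_\Omega\sh A\sh C\subseteq\sh D$. The associated ring is $T(\DD)=\bigoplus_{n\geq0}H^0(X,\sh T_n)$, where $\sh T_0=\OO_X$ and
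\[
\sh T_n=\sh I_\Omega\,\sh A\,\sh D^\sigma\cdots\sh D^{\sigma^{n-1}}\sh C^{\sigma^n}\sh L_n\qquad(n\geq1).
\]

A sequence of closed subschemes $Z_n$ is \emph{critically transverse} if, for each closed subscheme $X'\subseteq X$, the sheaves $\sh{T}\!or_i(\OO_{Z_n},\OO_{X'})$ with $i>0$ vanish for all but finitely many $n$. The data $\DD$ is \emph{transverse} if $\sh L$ is $\sigma$-ample and the sequences $\{\sigma^nZ\}_{n\in\ZZ}$, $\{\sigma^n\Lambda\}_{n\geq0}$, $\{\sigma^n\Lambda'\}_{n\leq0}$ and $\{\sigma^n\Omega\}_{n\in\ZZ}$ are critically transverse.
\end{defn}

We prove:

\begin{theorem}\label{thm-main}
Let $R$ be a birationally commutative projective surface over an algebraically closed field $\kk$. Then $R\ver{N}\cong T(\DD)$ for some $N\geq1$ and some transverse surface data $\DD$ whose automorphism is numerically trivial.
\end{theorem}

For uncountable $\kk$ this is \cite[Theorems~1.10 and~10.1]{S1}, and we know of no proof besides the one given there. That proof builds an ample normal model by twisting the theory of big and nef divisors. It obtains transversality with the help of the companion paper \cite{S2}, and then makes a long study of the maps defined by the spaces $R_n$ in order to find the correct non-normal surface. It finishes by a noetherian induction that reduces to the results of \cite{AS} on curves.

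We use none of these results. Like Sierra, we start from Rogalski's theorem \cite{Ro} that $\sigma$ acts on some projective surface, with a numerically trivial power. After that we need only standard algebraic geometry. Four things shorten the argument.
\begin{enumerate}
\item One application of Nakayama's lemma shows that isolated and embedded base points have critically dense orbits. It is made before the correct surface, or an ample sheaf on it, has been found.
\item The correct surface is the largest member of a directed family that $\sigma$ visibly preserves. No intermediate ample model is needed.
\item The curve $\Omega$ comes from the associative law, which replaces the combinatorics of divisors in \cite{AS}.
\item Equality of $R$ and $T(\DD)$ in large degree follows from the fact that a pencil of square matrices has a singular member. We never need the sheaves $\sh T_n$ to form an ample sequence.
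\end{enumerate}

Several ingredients are borrowed. The overall plan of studying the sheaves generated by the $R_n$ comes from \cite{AS} and \cite{S1}, and $\Omega$ is the gap divisor of those papers. From \cite{S1} we also take the ideas of removing periodic base points by an invariant blowup, of constructing the surface by gluing and finiteness of integral closure, and of using Serre's condition $S_2$. Lemmas~\ref{lem-F} and~\ref{lem-finite} are versions of arguments in Sections~4 and~6 of that paper. Right ideals of sections vanishing along a curve are used to force density of orbits in \cite{KRS} and \cite{S1}. Our use of common denominators follows \cite{RZ}. Passing to the algebraic group generated by an automorphism is a familiar device; compare \cite{CS}. The pencil argument is the classical Hopf lemma on bilinear maps, used in a descent like that of \cite[Lecture~14]{Mu}.

The paper is organized as follows. Section~\ref{BACKGROUND} sets up notation. Sections~\ref{PERIODIC} and~\ref{BASE} deal with periodic and non-periodic base points, respectively. We construct the surface in Section~\ref{SURFACE} and the remaining data in Section~\ref{DATA}. Section~\ref{EQUAL} compares $R$ with the resulting section ring, and Section~\ref{FINAL} assembles the proof.

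\section{Notation and background}\label{BACKGROUND}

Throughout, $R$ is a birationally commutative projective surface with function field $K$. Each $R\ver{m}$ is noetherian, and $R$ is a finite module over it \cite[Lemma~4.10]{AS}. So $R\ver m$ is again a birationally commutative projective surface with function field $K$. We will pass to Veronese subrings finitely many times, and each property that we arrange survives later passages.

Thus we may fix $0\neq z\in R_1$, with $zf=f^\sigma z$ for $f\in K$. Write
\[
R_n=V_nz^n,\qquad V_{a,b}=(V_{b-a})^{\sigma^a}\subseteq K\quad(a\leq b).
\]
Then $1\in V_{a,b}$, $V_{a,a}=\kk$, and $V_{a,b}V_{b,c}\subseteq V_{a,c}$. Being noetherian, $R$ is generated in degrees at most $r$ for some $r$. Hence
\begin{equation}\label{gen}
V_{a,b}=\sum V_{a_0,a_1}V_{a_1,a_2}\cdots V_{a_{t-1},a_t},
\end{equation}
where the sum is over all chains $a=a_0<\cdots<a_t=b$ with steps at most $r$. Passing to the opposite ring replaces $\sigma$ by $\sigma^{-1}$ and $V_{a,b}$ by $V_{-b,-a}$. The words ``by symmetry'' refer to this operation. Taking common right denominators, we see:
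\begin{equation}\label{ore}
\text{if $W\subseteq K$ is finite-dimensional, then $fW\subseteq V_m$ for some $f\in K^\times$, $m\geq1$.}
\end{equation}

The following fact is used implicitly in \cite{S1}. We include a proof.

\begin{lemma}\label{lem-field}
Some $V_m$ generates the field $K$, and $K$ has transcendence degree 2.
\end{lemma}

\begin{proof}
Let $K_{a,b}=\kk(V_{a,b})$. By \eqref{gen}, this field is generated by the $K_{a',b'}$ with $[a',b']\subseteq[a,b]$ and $b'-a'\leq r$. Right and left denominators give $K=\bigcup_nK_{0,n}=\bigcup_nK_{-n,0}$. Choose $m\geq r$ with $K_{-1,r-1}\subseteq K_{0,m}$. Then $K_{-1,m}\subseteq K_{0,m}$, so $K_{0,m}$ is stable under $\sigma^{-1}$. It therefore contains every $K_{-n,0}$, and equals $K$.

Let $d$ be the transcendence degree. At a general point of a variety with function field $K$, each $V_{im,(i+1)m}$ with $0\leq i<n$ spans $\OO/\mf m^2$. Their product then spans $\OO/\mf m^{n+1}$, so $\dim V_{mn}\geq\binom{n+d}{d}$. Thus $d\leq2$. If $d\leq1$, then \eqref{gen} and a count of poles on the nonsingular model show that $\dim V_n$ grows at most linearly. This contradicts $\GK R=3$.
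\end{proof}

We quote two theorems, both valid over any algebraically closed field. An automorphism is \emph{numerically trivial} if it acts trivially on invertible sheaves modulo numerical equivalence. The first theorem builds on work of Diller and Favre \cite{DF}.

\begin{theorem}\label{thm-Ro}
{\em (Rogalski \cite[Theorems~3.2 and~7.1]{Ro})}
Let $K/\kk$ be finitely generated of transcendence degree 2. Suppose that $K[z,z^{-1};\sigma]$ is the graded quotient ring of a connected graded, locally finite domain of GK-dimension 3. Then $\sigma$ is induced by an automorphism of a nonsingular projective surface $X_0$, some power of which is numerically trivial. \qed
\end{theorem}

\begin{theorem}\label{thm-Fujita}
{\em (Fujita; see \cite[Theorem~1.4.35, Remark~1.4.36, Theorem~1.8.5]{Laz})}
Let $\sh H$ be ample and $\sh F$ coherent on a projective variety. If $n\gg0$, then for every invertible sheaf $\sh H'$ numerically equivalent to $\sh H^{\otimes n}$, the sheaf $\sh F\otimes\sh H'$ is globally generated and has no higher cohomology. \qed
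\end{theorem}

A \emph{model} is a complete variety $X$ with function field $K$ on which $\sigma$ is an automorphism. On a model, define subsheaves of the constant sheaf $K$ by
\[
\RR_{a,b}=V_{a,b}\OO_X,\qquad\RR_n=\RR_{0,n}.
\]
Note that $\sigma^j$ identifies the stalk of $\RR_{a+j,b+j}$ at $x$ with the stalk of $\RR_{a,b}$ at $\sigma^jx$. The \emph{gap locus} of $X$ is
\[
\Gamma=\bigcup_{a<0<b}\Supp\bigl(\RR_{a,b}/\RR_{a,0}\RR_{0,b}\bigr).
\]
By \eqref{gen}, the terms with $b-a\leq r$ already give the whole union, so $\Gamma$ is closed. Passing to a Veronese subring can only shrink $\Gamma$. By definition,
\begin{equation}\label{cut}
\text{if $\sigma^jx\notin\Gamma$ and $a\leq j\leq b$, then $\RR_{a,b}=\RR_{a,j}\RR_{j,b}$ at $x$.}
\end{equation}

A point of $X$, closed or not, is \emph{periodic} if it is fixed by a positive power of $\sigma$. A closed subset is \emph{thin} if it has no periodic points. For an irreducible curve $C$, a thin set contains $\sigma^jC$ for only finitely many $j$. The non-Cohen--Macaulay locus of $X$ is finite and $\sigma$-stable, so $X$ is Cohen--Macaulay at non-periodic points. Similarly, a normal model is smooth at non-periodic points. A set of closed points is \emph{critically dense} if it is infinite and meets every curve in a finite set.

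\begin{lemma}\label{lem-return}
Let $\Theta\subset X$ be thin and let $\lambda\geq1$. There is $N$ such that, for every set $S$ of at most $\lambda$ closed points, any $N$ consecutive integers include a $j$ with $\sigma^jS\cap\Theta=\emptyset$.
\end{lemma}

\begin{proof}
Let $\Theta'\subset X^\lambda$ be the closed set of tuples with an entry in $\Theta$. Let $\sigma$ act diagonally, and put $E=\bigcap_{j\geq0}\sigma^{-j}\Theta'$. Then $\sigma E\subseteq E$, so $\sigma E=E$ since $X^\lambda$ is noetherian. The generic point of a component of $E$ would be periodic, and would project to a periodic point of $\Theta$. So $E=\emptyset$, and hence $\bigcap_{0\leq j<N}\sigma^{-j}\Theta'=\emptyset$ for some $N$.
\end{proof}

\section{Periodic points}\label{PERIODIC}

In this section we find a model on which the sheaves $\RR_{a,b}$ behave as well as possible at periodic points.

Let $X_0$ be as in Theorem~\ref{thm-Ro}. The graphs of the numerically trivial automorphisms of $X_0$ all have the same Hilbert polynomial. They therefore lie in finitely many components of the group scheme $\Aut(X_0)$, which is open in the Hilbert scheme of $X_0\times X_0$ \cite{Gr}. After passing to a Veronese subring, we may thus assume that the closure $G$ of $\langle\sigma\rangle$, with its reduced structure, is a connected commutative algebraic group. Every positive power of $\sigma$ then generates a dense subgroup of $G$.

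On any model to which the action of $G$ lifts, $\sigma$ is numerically trivial, closures of orbits are irreducible, and periodic points are fixed.

\begin{defn}
A model is \emph{admissible} if its gap locus is thin and every $\RR_n$ is invertible at every periodic point.
\end{defn}

\begin{proposition}\label{prop-admissible}
Some Veronese subring of $R$ has a normal projective admissible model on which $G$ acts.
\end{proposition}

\begin{proof}
Choose an effective divisor $D$ on $X_0$ so that $\sh L=\OO(D)$ has $V_1,\dots,V_r$ among its global sections. By \eqref{gen}, $\RR_n=\sh I_n\sh L_n$ for nonzero ideal sheaves $\sh I_n$. Put $m=r!$ and
\[
\sh S_i=\sum_{j\in\ZZ}\sh I_i^{\sigma^j}\quad(1\leq i\leq r),\qquad\sh E=\sum_{i=1}^r\sh S_i^{m/i}.
\]
The ideal $\sh E$ is invariant under $\sigma$, hence under $G$. So $G$ acts on the normalization $X$ of its blowup. Expand all of these ideals to $X$, where $\sh E$ becomes invertible.

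By \eqref{gen}, $\sh I_{mn}$ lies in a sum of products $\sh S_{i_1}\cdots\sh S_{i_t}$ with $i_1+\cdots+i_t=mn$. The $m$th power of such a product lies in $\sh E^{mn}$. As $X$ is normal, $\sh I_{mn}\subseteq\sh E^n$.

Now localize at a periodic, hence fixed, point $\eta$. In a local domain, a sum of ideals that is principal equals one of its terms, and the factors of a nonzero principal ideal are principal. So $\sh E=\sh S_i^{m/i}$ for some $i$, the ideal $\sh S_i$ is principal, and $\sh S_i=\sh I_i^{\sigma^j}$ for some $j$. Since $\sigma$ fixes $\eta$ and $\sh S_i$, the last equality holds for every $j$. Thus
\[
\sh I_{mn}\supseteq\sh I_i\sh I_i^{\sigma^i}\cdots\sh I_i^{\sigma^{mn-i}}=\sh E^n.
\]
We conclude that $\RR_{am,bm}=\sh E^{b-a}(\sh L_{(b-a)m})^{\sigma^{am}}$ at $\eta$ for all $a<b$. So $X$ is admissible for $R\ver m$.
\end{proof}

With Lemma~\ref{lem-field}, this allows us to work in the following setting.

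\begin{assnot}\label{assnot1}
The space $V_1$ generates $K$, and $X$ is a normal projective admissible model on which $G$ acts.
\end{assnot}

\section{Transversality of base points}\label{BASE}

Assume Assumption-Notation~\ref{assnot1}. We show that, for large $n$, the sheaf $\RR_n$ can fail to be invertible only at points with critically dense orbits. The noetherian hypothesis enters through the next lemma.

\begin{lemma}\label{lem-ideal}
Let $C\subset X$ be an irreducible curve with generic point $\eta$, and let $d\geq0$. For all but finitely many closed points $y\in C$, we have
\[
V_n\cap(\sh I_C^d\RR_n)_\eta\subseteq(\sh I_C^d\RR_n)_y\quad\text{for all $n$.}
\]
\end{lemma}

\begin{proof}
Call the left side $J_n$. Then $\bigoplus J_nz^n$ is a right ideal of $R$, so there is $n_0$ with $J_n=\sum_{i\leq n_0}J_iV_{i,n}$ for all $n\geq n_0$. The inclusions for $n\leq n_0$ hold on a neighborhood of $\eta$. They imply the others, since $\RR_iV_{i,n}\subseteq\RR_n$.
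\end{proof}

\begin{proposition}\label{prop-dense}
Let $x\notin\Gamma$ be a closed point at which some $\RR_b$ is not invertible. Then $\{\sigma^{-j}x\}_{j\geq0}$ is critically dense.
\end{proposition}

\begin{proof}
By admissibility $x$ is not periodic, so $\OO=\OO_{X,x}$ is regular. Let $\mf m$ be its maximal ideal, and write $\mf r_{a,c}$ for the stalk of $\RR_{a,c}$ at $x$. Since $\OO$ is factorial, $\mf r_{0,b}=u\mf q$, with $u\in K^\times$ and $\mf m^e\subseteq\mf q\subseteq\mf m$ for some $e$.

Suppose that an irreducible curve $C$ contains $\sigma^{-j}x$ for all $j$ in an infinite set $J\subseteq\NN$. For $j\in J$, let $t_j\in\mf m$ be a local equation of $\sigma^jC$. The closure of the orbit of $x$ is irreducible, so it is $X$ or $C$; in the second case $C$ is $\sigma$-stable. We will construct elements of $R$ that contradict Lemma~\ref{lem-ideal}.

\emph{Step 1. There is a finite-dimensional $W\subseteq\OO$ such that $WV_b$ contains a generator of $ut_j^e\OO$ for each $j\in J$.}

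By Theorem~\ref{thm-Fujita} and numerical triviality, there is an invertible sheaf $\sh H$ with $\sh I_C^e\otimes\sh H^{\sigma^j}$ globally generated for all $j$. Equivalently, every $\sh I_{\sigma^jC}^e\otimes\sh H$ is globally generated. Trivialize $\sh H$ at $x$. The finite-dimensional space $W_0=H^0(X,\sh H)\cap\mf m^e$ then contains a generator of each $t_j^e\OO$. As $uW_0\subseteq u\mf q=\OO V_b$, we may choose $W$ with $uW_0\subseteq WV_b$.

\emph{Step 2. There are $g\in K^\times$ and integers $m\geq1$, $i\leq-m$, $c\geq0$ such that}
\[
gW\subseteq V_{i,i+m},\qquad\sigma^ix,\ \sigma^{i+m}x\notin\Gamma,\qquad g\OO=t_j^c\,\mf r_{i,i+m}\ \text{ for all }j\in J.
\]

Choose an effective Cartier divisor $D$, not containing $x$, with $W\subseteq H^0(X,\OO(D))$. By Theorem~\ref{thm-Fujita} there is an invertible sheaf $\sh H'\subset K$ such that $\sh H'$ and all of the sheaves $(\sh H')^{\sigma^i}(-D)$ are globally generated. By \eqref{ore}, $fH^0(X,\sh H')\subseteq V_m$ for some $f$ and $m$. In particular $f\sh H'\subseteq\RR_m$.

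Let $\xi$ be the generic point of the orbit closure. On some neighborhood of $\xi$ we have $f\sh H'=\sh I_C^c\RR_m$ with $c\geq0$, where we take $c=0$ if the orbit is dense. As $\xi$ is fixed, we may shrink this neighborhood to avoid the thin set $\Gamma\cup\sigma^{-m}\Gamma$. The closure of $\{\sigma^ix\}_{i\leq-m}$ is carried into itself by $\sigma^{-1}$, so it is $\sigma$-stable and contains $\xi$. Hence our neighborhood contains $\sigma^ix$ for some $i\leq-m$.

Let $s$ be a global section of $(\sh H')^{\sigma^i}(-D)$ that generates it at $x$. Then $g=f^{\sigma^i}s$ has the required properties, because $sW\subseteq H^0(X,(\sh H')^{\sigma^i})$ and because $C$ is $\sigma$-stable if $c>0$.

\emph{Step 3.} Put $d=c+e$. Choose $j\in J$ so that $j\geq-i$ and Lemma~\ref{lem-ideal} holds for $C$ and $d$ at $y=\sigma^{-j}x$. Translated by $\sigma^j$, that lemma says that
\begin{equation}\label{translated}
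V_{-j,b}\cap t_j^d\,\mf r_{-j,b}\OO_{(t_j)}\subseteq t_j^d\,\mf r_{-j,b}.
\end{equation}
Let $V'=V_{-j,i}V_{i+m,0}$ and $\mf s=uV'\mf r_{i,i+m}$. Applying \eqref{cut} at $i$, $i+m$ and $0$ gives $\mf r_{-j,b}=\mf q\mf s$.

By Steps 1 and 2, some $h\in gWV_b\subseteq V_{i,i+m}V_{0,b}$ generates $gut_j^e\OO$. Thus
\[
hV'\subseteq V_{-j,b},\qquad hV'\OO=t_j^d\,\mf s.
\]
Since $\mf q\OO_{(t_j)}=\OO_{(t_j)}$, the space $hV'$ lies in the left side of \eqref{translated}. Therefore $\mf s\subseteq\mf q\mf s$. As $\mf s\neq0$, this contradicts Nakayama's lemma.
\end{proof}

\begin{lemma}\label{lem-half}
If one of $\{\sigma^jx\}_{j\geq0}$ and $\{\sigma^jx\}_{j\leq0}$ is critically dense, then so is the other.
\end{lemma}

\begin{proof}
The orbit $Gx$ is dense. As $G$ is commutative, an element that fixes $x$ is the identity, so $\dim G=2$. For a curve $C$, the set $H=\{g\in G: gx\in C\}$ has dimension at most 1, and hence so does the closure of $H^{-1}x$. If $C$ contains infinitely many points of one half of the orbit, then this closure contains infinitely many points of the other.
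\end{proof}

\begin{corollary}\label{cor-dense}
After passing to a Veronese subring, we may assume that each $\RR_n$ is invertible except at finitely many points, all of which have critically dense orbits.
\end{corollary}

\begin{proof}
As $X$ is normal, $\RR_n$ is invertible off a finite set. Let $N$ be given by Lemma~\ref{lem-return} for $\Theta=\Gamma$ and $\lambda=1$. Suppose that $n\geq N$ and that $\RR_n$ is not invertible at $x$. Choose $0\leq j\leq n$ with $\sigma^jx\notin\Gamma$. By \eqref{cut}, one of $\RR_{0,j}$ and $\RR_{j,n}$ is not invertible at $x$. Proposition~\ref{prop-dense} or its symmetric counterpart therefore applies to $\sigma^jx$. By Lemma~\ref{lem-half} the whole orbit of $x$ is critically dense. Now pass to $R\ver N$.
\end{proof}

\section{Constructing the surface}\label{SURFACE}

The model $X$ may have curves to be contracted and points to be pinched together. We make all of these modifications at once.

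Let $V\subset K$ be finite-dimensional and let $S$ be a finite subscheme of a model. We say that $V$ \emph{separates} $S$ if $V\OO$ is invertible along $S$ and, whenever $w\in V$ generates it along $S$, the functions $V/w$ generate the algebra $\OO(S)$.

\begin{proposition}\label{prop-Y}
Assume Assumption-Notation~\ref{assnot1} and the conclusion of Corollary~\ref{cor-dense}. There is an admissible model $Y$, with gap locus $\Gamma$, on which $\sigma$ is numerically trivial and such that:

$(1)$ each $\RR_n$ is invertible on $Y$ except at finitely many points, all of which are smooth and have critically dense orbits;

$(2)$ for each $l\gg0$ there is a thin set $\Gamma_l\supseteq\Gamma\cup\sigma^{-l}\Gamma$ such that $V_l$ separates every finite subscheme of $Y\ssm\Gamma_l$.
\end{proposition}

\begin{proof}
Let $I$ be a finite set of pairs $(a,b)$ with $a<b$. The spaces $V_{a,b}$ give a rational map
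\[
\theta_I\colon X\dashrightarrow\prod_{(a,b)\in I}\PP(V_{a,b}).
\]
Let $P_I$ be the closure of its image. The map is defined off the finite set $F_I$ where some $\RR_{a,b}$ with $(a,b)\in I$ is not invertible.

Since $V_1$ generates $K$, the map $X\dashrightarrow P_{\{(0,1)\}}$ is an open immersion on some nonempty open set $X'$. Put $U=\bigcup_{j\in\ZZ}\sigma^{-j}X'$. This $\sigma$-stable open set contains every point with dense orbit, so it contains every $F_I$. We consider only those $I$ for which the sets $\sigma^{-j}X'$ with $(j,j+1)\in I$ cover $U$. Such $I$ exist by quasi-compactness. They form a directed family, stable under translation. Projecting $P_I$ to a suitable factor shows:
\begin{equation}\label{dominate}
\text{if a valuation of $K$ has centers $x\in U$ and $p\in P_I$, then $\OO_p$ dominates $\OO_x$.}
\end{equation}

\emph{Step 1. Gluing.} By \eqref{dominate}, $\theta_I$ is an open immersion on $U\ssm F_I$. Let $E_I\subset P_I$ be the total transform of $F_I$, that is, the closed set of centers of valuations centered in $F_I$. If $\theta_I(x')\in E_I$ for some $x'\in X\ssm F_I$, then by \eqref{dominate} $\OO_{x'}$ dominates $\OO_x$ for some $x\in F_I$, which is impossible. Hence $P_I\ssm E_I=\theta_I(X\ssm F_I)$.

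Glue $U$ to $P_I\ssm E_I$ along $U\ssm F_I$. We obtain an integral scheme $Y_I$ of finite type and a surjective birational morphism $\pi_I\colon X\to Y_I$. Every valuation of $K/\kk$ has a center on $X$, hence on $Y_I$. This center is unique: if the valuation has centers $x\in U$ and $p\in P_I\ssm E_I$, then $x\notin F_I$, so $p=\theta_I(x)$. Thus $Y_I$ is a complete variety.

\emph{Step 2. Stabilization.} If $I\subseteq I'$, then $\pi_I$ factors through a morphism $Y_{I'}\to Y_I$. This is the identity on $U$, and is given by projection elsewhere.

Consider an increasing chain of sets $I$. The closed sets $\{(x,x'):\pi_Ix=\pi_Ix'\}$ of $X\times X$ decrease, so they are constant from some $I_0$ on. For $I\supseteq I_0$ in the chain, $Y_I\to Y_{I_0}$ is proper and bijective, hence finite. These $Y_I$ correspond to an ascending chain of coherent subsheaves of $(\pi_{I_0})_*\OO_X$, which stabilizes.

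The directed family $\{Y_I\}$ therefore has a largest member $Y$. As $\sigma$ permutes the family, it acts on $Y$. Write $\pi\colon X\to Y$ for the morphism. By the projection formula, $\sigma$ is numerically trivial on $Y$.

\emph{Step 3. Properties of $Y$.} We may write $Y=Y_I$ with $I$ containing any given pair $(a,b)$, and $\RR_{a,b}$ is then invertible on $P_I$. So $\RR_{a,b}$ is invertible at $\pi(x)$ whenever it is invertible at $x$. The remaining points are non-periodic points of $U$, and this proves (1).

Let $\eta\in Y$ be periodic. A generic point $\xi$ of the fiber $\pi^{-1}(\eta)$ is also periodic. The inclusion $\RR_{a,0}\RR_{0,b}\subseteq\RR_{a,b}$ of principal fractional ideals at $\eta$ becomes an equality at $\xi$, so it is an equality at $\eta$. Thus $Y$ is admissible.

For (2), fix $I$ with $Y=Y_I$. For $l\gg0$ we may translate $I$ so that $0\leq a<b\leq l$ for all $(a,b)\in I$. Let $\Gamma_l$ be the union of $\Gamma,\sigma^{-1}\Gamma,\dots,\sigma^{-l}\Gamma$ and the points where $\RR_l$ is not invertible. It is thin. Off $\Gamma_l$ we have $\RR_l=\RR_{0,a}\RR_{a,b}\RR_{b,l}$, so all three factors are invertible. In particular $Y\ssm\Gamma_l$ misses $F_I$, and is an open subset of $P_I$.

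Let $S\subset Y\ssm\Gamma_l$ be finite, and let $w\in V_l$ generate $\RR_l$ along $S$. Let $A\subseteq\OO(S)$ be the subalgebra generated by $V_l/w$. For $(a,b)\in I$, choose $u\in V_{0,a}V_{b,l}$ and $v\in V_{a,b}$ that generate the corresponding sheaves along $S$. Then $uv/w\in A$ is a unit of the finite-dimensional algebra $\OO(S)$, so its inverse lies in $A$. Hence $A$ contains $(uV_{a,b}/w)(uv/w)^{-1}=V_{a,b}/v$. As $(a,b)$ varies, these functions are coordinates on an affine chart of $P_I$ containing $S$. So $A=\OO(S)$.
\end{proof}

\section{The defining data}\label{DATA}

From now on all sheaves live on $Y$. Since $\Gamma$ is thin, $\Gamma\cap\sigma^j\Gamma$ is finite for $|j|\gg0$. After passing to a Veronese subring, we are in the following situation.

\begin{assnot}\label{assnot2}
The model $Y$ is as in Proposition~\ref{prop-Y}, and $\Gamma\cap\sigma^j\Gamma$ is finite for all $j\neq0$. We fix $l$ and $\Gamma_l$ as in Proposition~\ref{prop-Y}$(2)$. By Proposition~\ref{prop-Y}$(1)$, we may write uniquely
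\[
\RR_{a,b}=\sh J_{a,b}\,\sh N_{a,b},
\]
where $\sh N_{a,b}\subset K$ is invertible and $\sh J_{a,b}$ is an ideal sheaf cosupported at finitely many smooth points, all with critically dense orbits.
\end{assnot}

\begin{lemma}\label{lem-omega}
There is an effective Cartier divisor $\Omega$, supported in $\Gamma$, such that
\begin{equation}\label{gap}
\sh N_{a,b}\,\sh N_{b,c}=\sh N_{a,c}\,\sh I_\Omega^{\sigma^b}\qquad(a<b<c).
\end{equation}
Put $\sh M=\sh N_{0,1}(\Omega)$. Then $\sh N_{0,n}=\sh I_\Omega\sh M_n$ for $n\geq1$. The sheaf $\sh M$ is ample and $\sigma$-ample; in particular, $Y$ is projective.
\end{lemma}

\begin{proof}
We have $\sh N_{a,b}\sh N_{b,c}=\sh N_{a,c}(-E_{a,b,c})$, where $E_{a,b,c}$ is an effective Cartier divisor. By \eqref{cut} it is supported in $\sigma^{-b}\Gamma$. For $a<b<c<d$, computing $\sh N_{a,b}\sh N_{b,c}\sh N_{c,d}$ in two ways gives
\[
E_{a,b,c}-E_{a,b,d}=E_{b,c,d}-E_{a,c,d}.
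\]
This Cartier divisor is supported in $\sigma^{-b}\Gamma\cap\sigma^{-c}\Gamma$, a finite set of non-periodic points. There $Y$ has depth 2, so the divisor is zero. Thus $E_{a,b,c}$ depends only on $b$, and \eqref{gap} holds with $\Omega=E_{-1,0,1}$. The formula for $\sh N_{0,n}$ follows by induction.

We have $V_l\subseteq H^0(Y,\sh M_l)$, and $\RR_l=\sh M_l$ off $\Gamma_l$. As $V_l$ separates pairs of points there:
\begin{equation}\label{codim}
\text{$V_l|_C$ has dimension at least 2 for every irreducible curve $C\not\subseteq\Gamma_l$.}
\end{equation}
Such a curve has $\sh M_l\cdot C>0$. Every irreducible curve has a translate not contained in $\Gamma_l$, so by numerical triviality $\sh M_l$ is positive on all curves. Since $\sh M_l$ is represented by a nonzero effective divisor, its self-intersection is positive too. By the Nakai--Moishezon criterion, which holds on any complete scheme \cite[Chapter~III, \S1]{Kl}, $\sh M_l$ is ample. Finally, $\sh M_n$ is numerically equivalent to $\sh M^{\otimes n}$. So $\sh M$ is ample, and it is $\sigma$-ample by Theorem~\ref{thm-Fujita}.
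\end{proof}

\begin{lemma}\label{lem-F}
There is a finite set $F$ of non-periodic points such that $\RR_{a,b}$ is invertible at $y$ whenever $\sigma^jy\notin F$ for all $a\leq j<b$.
\end{lemma}

\begin{proof}
Let $F$ consist of $\Gamma\cap\sigma^{-1}\Gamma$ and the points where $\RR_1$ or $\RR_2$ is not invertible. Given $y$ as stated, apply \eqref{cut} at each $a<j<b$ with $\sigma^jy\notin\Gamma$. No two consecutive $j$ are skipped. So at $y$ the sheaf $\RR_{a,b}$ is a product of sheaves $\RR_{j,j+1}$ and $\RR_{j,j+2}$, and these are invertible at $y$.
\end{proof}

\begin{lemma}\label{lem-finite}
For each closed point $y$, there are only finitely many $n\in\ZZ$ with $\sigma^ny\in\Gamma$.
\end{lemma}

\begin{proof}
The set $\Gamma\ssm\Omega$ is finite. Indeed, only finitely many pairs $a<0<b$ are needed to define $\Gamma$. By \eqref{gap}, we have $\RR_{a,0}\RR_{0,b}=\RR_{a,b}$ at any point off $\Omega$ where both factors are invertible. By symmetry, it now suffices to show that $\sigma^ny\in\Omega$ for only finitely many $n>0$.

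Moving $y$ forward along its orbit, we may assume that $\sigma^jy\notin F$ for all $j\geq0$. Then $\RR_n=\sh N_{0,n}$ at $y$ for all $n\geq1$. Consider the right ideal
\[
J=\bigoplus_n\bigl(V_n\cap\mf m_y(\RR_n)_y\bigr)z^n.
\]
Every $(R/J)_n$ is nonzero, since $V_n$ generates $\RR_n$. If $n>0$ and $\sigma^ny\in\Omega$, then \eqref{gap} shows that $R_nR_{\geq1}\subseteq J$, so $(R/J)_n$ is a submodule of $R/J$. As $R/J$ is noetherian, this happens for only finitely many $n$.
\end{proof}

\begin{proposition}\label{prop-data}
For every $m\gg0$ there is transverse surface data
\[
\DD_m=(Y,\sh M_m,\sigma^m,\sh A,\sh D,\sh C,\Omega)
\]
whose sheaves are $\sh T_n=\RR_{mn}$. All points in the cosupport of $\sh{ADC}$ have critically dense orbits.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-F}, every $\sh J_{a,b}$ is trivial off the finitely many orbits that meet $F$. For $y$ on one of these orbits, the set
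\[
E(y)=\{j\in\ZZ:\sigma^jy\in\Gamma\cup F\}
\]
is nonempty, and it is finite by Lemma~\ref{lem-finite}. Its diameter depends only on the orbit. Let $m$ exceed all of these diameters, and put $\tau=\sigma^m$. The orbits in question break into finitely many $\tau$-orbits. In each, choose the point $y$ with $0\leq\max E(y)<m$. Then $E(y)\subseteq(-m,m)$.

Fix such a $y$, and let $\mf j_{a,b}$ be the stalk of $\sh J_{am,bm}$ at $y$. By \eqref{cut} and \eqref{gap}, we have $\mf j_{a,c}=\mf j_{a,b}\,\mf j_{b,c}$ whenever $a<b<c$ and $b\neq0$. By Lemma~\ref{lem-F}, $\mf j_{a,a+1}=\OO_y$ unless $a=-1$ or $a=0$. Hence, for $a<b$,
\[
\mf j_{a,b}=\begin{cases}
\mf j_{0,1}&\text{if }a=0,\\
\mf j_{-1,1}&\text{if }a<0<b,\\
\mf j_{-1,0}&\text{if }b=0,\\
\OO_y&\text{otherwise.}
\end{cases}
\]
Let $\sh A$, $\sh D$, $\sh C$ be the ideal sheaves with stalks $\mf j_{0,1}$, $\mf j_{-1,1}$, $\mf j_{-1,0}$ at the chosen points, and trivial elsewhere. The stalk of $\sh J_{0,mn}$ at $\tau^{-i}y$ corresponds to $\mf j_{-i,n-i}$. Therefore
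\[
\RR_{mn}=\sh I_\Omega\,\sh A\,\sh D^\tau\cdots\sh D^{\tau^{n-1}}\sh C^{\tau^n}\sh M_{mn}\qquad(n\geq1).
\]
The inclusion $\RR_{-m,0}\RR_{0,m}\subseteq\RR_{-m,m}$ and \eqref{gap} give $\sh I_\Omega\sh A\sh C\subseteq\sh D$. So $\DD_m$ is surface data.

It remains to check transversality. The sheaf $\sh M_m$ is $\tau$-ample by Lemma~\ref{lem-omega}. Let $Y'\subseteq Y$ be a closed subscheme. There is nothing to prove if $Y'=Y$, so suppose that $\dim Y'\leq1$. The points cut out by $\sh{ADC}$ have critically dense orbits, so almost all of their translates miss $Y'$. Since $\Omega$ is Cartier, the higher Tor sheaves of $\OO_{\tau^n\Omega}$ and $\OO_{Y'}$ vanish unless $\tau^n\Omega$ contains an associated point of $Y'$. Specializing these finitely many points to closed points, we see from Lemma~\ref{lem-finite} that this happens for only finitely many $n$.
\end{proof}

\section{Equality in large degree}\label{EQUAL}

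We pass to one more Veronese subring, so that the following holds.

\begin{assnot}\label{assnot3}
Assumption-Notation~\ref{assnot2} holds, and Proposition~\ref{prop-data} holds with $m=1$. We write $\sh M_{a,b}=(\sh M_{b-a})^{\sigma^a}$, and
\[
T=\bigoplus_{n\geq0}H^0(Y,\RR_n)z^n\supseteq R.
\]
\end{assnot}

These assumptions are symmetric. For the opposite ring, one exchanges $\sh A$ with $\sh C$ and replaces $\sh M$ by $\sh N_{-1,0}(\Omega)$. Our aim is to prove that $T/R$ is finite-dimensional. We restrict first to finite subschemes and then to curves.

\begin{lemma}\label{lem-jets}
Fix $\lambda\geq1$. If $n\gg0$, then $V_n\to H^0(Y,\sh G)$ is surjective for every quotient $\sh G$ of $\RR_n$ of length at most $\lambda$.
\end{lemma}

\begin{proof}
Let $N$ be given by Lemma~\ref{lem-return} for $\Gamma_l$ and $\lambda$, and let $n\geq\lambda(N+l)$. Let $S$ be the scheme-theoretic support of $\sh G$. We can choose disjoint intervals $[j_i,j_i+l]\subseteq[0,n]$, for $1\leq i\leq\lambda$, with $\sigma^{j_i}S\cap\Gamma_l=\emptyset$. Each $W_i=V_{j_i,j_i+l}$ separates $S$; choose $w_i\in W_i$ that generates $W_i\OO_Y$ along $S$. Let $V'$ be the product of the spaces $V_{a,b}$ over the complementary intervals of $[0,n]$. Let $H_i\subseteq H^0(Y,\sh G)$ be the image of
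\[
V'W_1\cdots W_i\,w_{i+1}\cdots w_\lambda\subseteq V_n.
\]

Since $\Gamma_l\supseteq\Gamma\cup\sigma^{-l}\Gamma$, it follows from \eqref{cut} that $H_0$ generates $H^0(Y,\sh G)$ as an $\OO(S)$-module. Moreover $H_i=H_{i-1}\cdot(W_i/w_i)\supseteq H_{i-1}$. If equality holds for some $i$, then $H_{i-1}$ is an $\OO(S)$-submodule, because $W_i/w_i$ generates $\OO(S)$; so it is everything. If equality never holds, then $\dim H_\lambda\geq\lambda$, and $H_\lambda$ is everything.
\end{proof}

\begin{lemma}\label{lem-curve}
Let $0\neq h\in R_m$, with $m\geq1$. Then $T_n=R_n+hT_{n-m}$ for $n\gg0$.
\end{lemma}

\begin{proof}
Write $h=fz^m$. For $n>m$, put
\[
\sh F_n=\RR_n/f\RR_{m,n},\qquad Q_n=\operatorname{coker}\bigl(V_n\to H^0(Y,\sh F_n)\bigr).
\]
As $T_n/hT_{n-m}$ embeds in $H^0(Y,\sh F_n)$, it suffices to show that $Q_n=0$ for $n\gg0$.

By \eqref{cut}, all the $\sh F_n$ are supported on one proper closed subset $\Sigma$, namely the union of $\sigma^{-m}\Gamma$ and the locus where $f$ does not generate $\RR_m$. By critical density there is $n_0>m$ such that $\sh D^{\sigma^j}$ and $\sh C^{\sigma^j}$ are trivial along $\Sigma$ for $j\geq n_0$. The formula for $\RR_n$ then gives $\RR_{a,n}=\RR_{a,n_0}\sh M_{n_0,n}$ along $\Sigma$, for $a=0,m$ and $n\geq n_0$. Thus
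\[
\sh F_n=\sh F_{n_0}\otimes\sh M_{n_0,n}\qquad(n\geq n_0).
\]

For $n\gg0$, no curve in $\sigma^n\Sigma$ is contained in the thin set $\Gamma_l$. By \eqref{codim}, the elements of $V_{n,n+l}\subseteq H^0(Y,\sh M_{n,n+l})$ that vanish on a given irreducible curve of $\Sigma$ form a subspace of codimension at least 2. So there is a 2-dimensional subspace $L_n\subseteq V_{n,n+l}$, no nonzero element of which vanishes on any curve in $\Sigma$.

Each nonzero $s\in L_n$ gives an exact sequence
\[
0\to\sh K\to\sh F_n\xrightarrow{\ s\ }\sh F_{n+l}\to\sh G\to0
\]
with $\sh K$ and $\sh G$ of finite length. We have $\len\sh G=\len\sh K+\chi(\sh F_{n+l})-\chi(\sh F_n)$. Here $\len\sh K$ is at most the length of the largest finite length subsheaf of $\sh F_{n_0}$. The difference of Euler characteristics is independent of $n$, by Riemann--Roch and numerical triviality. So $\len\sh G$ is bounded independently of $n$ and $s$.

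By Lemma~\ref{lem-jets}, $V_{n+l}$ maps onto $H^0(Y,\sh G)$ once $n$ is large, for all such $s$ simultaneously. Since $H^1(Y,\sh K)=0$, it follows that $V_{n+l}$ and $sH^0(Y,\sh F_n)$ span $H^0(Y,\sh F_{n+l})$. In other words, for $n\gg0$ \emph{every} nonzero $s\in L_n$ induces a surjection
\[
s\colon Q_n\to Q_{n+l}.
\]
If $\dim Q_n=\dim Q_{n+l}>0$, then the determinant of this map is a form of positive degree on $L_n$ with no nontrivial zero. That is impossible, as $\kk$ is algebraically closed. So for $n\gg0$, either $Q_{n+l}=0$ or $\dim Q_{n+l}<\dim Q_n$. Therefore $Q_n=0$ for $n\gg0$.
\end{proof}

\begin{theorem}\label{thm-equal}
Under Assumption-Notation~\ref{assnot3}, we have $R_n=T_n$ for $n\gg0$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem-curve} with $h=z$ shows that $T$ is a finitely generated left $R$-module. By symmetry it is also a finitely generated right $R$-module. Choose homogeneous generators of $T_R$. They lie in the graded quotient ring of $R$, so they have a common left denominator $h\in R_m$, for some $m\geq1$. Then $hT\subseteq R$. Applying Lemma~\ref{lem-curve} to this $h$, we obtain $T_n=R_n+hT_{n-m}=R_n$ for $n\gg0$.
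\end{proof}

\section{Proof of the classification}\label{FINAL}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may replace $R$ by a Veronese subring. By Proposition~\ref{prop-admissible}, Corollary~\ref{cor-dense}, Proposition~\ref{prop-Y} and Proposition~\ref{prop-data}, we may thus assume Assumption-Notation~\ref{assnot3}. Theorem~\ref{thm-equal} gives $V_n=H^0(Y,\RR_n)$ for $n\gg0$. So for $N\gg0$, the transverse surface data $\DD_N$ of Proposition~\ref{prop-data} satisfies
\[
R\ver N=\bigoplus_{n\geq0}H^0(Y,\RR_{Nn})z^{Nn}\cong T(\DD_N).
\]
Its automorphism $\sigma^N$ is numerically trivial by Proposition~\ref{prop-Y}.
\end{proof}

We close with two remarks. First, \cite{S1} draws two consequences from Theorem~\ref{thm-main}: the division of birationally commutative projective surfaces into four families, and the behavior of their $\chi$ conditions. These are deduced in \cite[Section~10]{S1} from properties of the rings $T(\DD)$ established in \cite{S2}, and we have nothing to add to that deduction.

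Second, Sierra conjectures that the classification extends to the noetherian domains of GK-dimension 5 whose function field is commutative of transcendence degree 2. Our proof does not settle this. We use the group $G$ in Proposition~\ref{prop-admissible} and Section~\ref{BASE}, and we use numerical triviality for the uniform bounds in Proposition~\ref{prop-dense}, Lemma~\ref{lem-omega} and Lemma~\ref{lem-curve}. Neither is available in GK-dimension 5.

\end{document}
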